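\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\bR}{\mathbb R}\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}\newcommand{\bG}{\mathbb G}
\newcommand{\bM}{\mathbb M}\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\va}{\mathbf a}\newcommand{\vb}{\mathbf b}
\newcommand{\ve}{\mathbf e}\newcommand{\vj}{\mathbf j}
\newcommand{\vr}{\mathbf r}\newcommand{\vz}{\mathbf z}
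\newcommand{\id}{\mathbf 1}\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\ri}{\operatorname{ri}}
\newcommand{\Mat}{\operatorname{Mat}}\newcommand{\inn}{\operatorname{int}}
\newcommand{\rI}{\operatorname{cl}^{\rm rI}}
\begin{document}
\begin{center}
\textbf{\Large Discontinuous Inference and the Birth\\[1mm]
of Non-Exposed Faces}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Weis and Knauf computed the closures of the Staffelberg family of
$3\times3$-matrices. They conjectured that the maximum-entropy inference
is discontinuous where non-exposed faces of the mean value set are born
in a Grassmannian manifold. For every finite-dimensional real *-algebra
of matrices and every number of observables, we compute the norm closure
of all Gibbsian families outside a set of codimension two. We then
classify the algebras and numbers of observables for which the conjecture
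holds at generic births. It holds in all full matrix algebras, and there
are exactly two series of exceptions. Genericity cannot be dropped.
Conversely, every discontinuous family is a limit of families with
non-exposed faces.
\end{abstract}

\section{Introduction}

We first recall the Staffelberg family, the conjecture that it
suggested, and later work on the continuity problem. The results are
outlined in Section~\ref{sec:summary}.

\subsection{Maximum-entropy inference and non-exposed faces}

Let $\cA$ be a real *-subalgebra of $\Mat(N,\bC)$ with identity $\id$,
and let $\cS=\cS(\cA)$ be its set of density matrices, or \emph{states}.
The space $J$ of self-adjoint elements of $\cA$ carries the scalar
product $\langle X,Y\rangle=\tr(XY)$. Observables are specified by a
subspace $V\subset J$ of traceless matrices, with orthogonal projection
$\pi:J\to V$. The \emph{mean value set} and the \emph{Gibbsian family} are
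\[
\bM:=\pi(\cS),\qquad \cE:=\exp_1(V),\qquad
\text{where}\quad\exp_1(X):=e^X/\tr(e^X).
\]
The \emph{maximum-entropy inference} $\Psi:\bM\to\cS$ selects the state
of largest von Neumann entropy in each fiber $\pi^{-1}(m)\cap\cS$. The
\emph{entropy distance} is
${\rm d}_\cE(\rho):=\inf_{\sigma\in\cE}S(\rho,\sigma)$, where $S$ is the
relative entropy. Its zero set is the \emph{rI-closure} $\rI(\cE)$.

\begin{Exa}[The Staffelberg family \cite{WK}]\label{exa:staffel}
Let $\cA\cong\Mat(2,\bR)\oplus\bR$ be generated by $\sigma_1\oplus0$,
$\sigma_2\oplus0$ and $0_2\oplus1$, where $\sigma_i$ are Pauli matrices.
Let $\cE=\exp_1({\rm span}\{\sigma_1\oplus0,\sigma_2\oplus1\})$ and
$\rho(0)=\frac12(\id_2+\sigma_2)\oplus0$. One fiber is the segment
$[\rho(0),0_2\oplus1]$, and $\Psi$ selects its midpoint $c$. Weis and
Knauf proved
\begin{equation}\label{eq:WK}
\overline\cE=\rI(\cE)\cup[\rho(0),c],
\end{equation}
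so $\Psi$ and ${\rm d}_\cE$ are discontinuous. Up to symmetry, a plane
$V$ in this algebra is determined by its angle $\varphi$ with the axis of
the cone $\cS$. The mean value set is a triangle for $\varphi=0$, it has
non-exposed faces for $0<\varphi<\frac\pi3$, and it is an ellipse for
$\varphi\geq\frac\pi3$. The Staffelberg family lies at
$\varphi=\frac\pi3$.
\end{Exa}

This example led to the conjecture, in Section~1.2 of \cite{WK}, that the
birth of non-exposed faces in a Grassmannian manifold is accompanied by a
discontinuous inference.

Weis later determined the rI-closure and the $(-1)$-closure of every
exponential family, and proved that continuity of $\Psi$ is an openness
property of $\pi|_\cS$ \cite{Wtop,Wcont}. The article \cite{Wcont} also
solves the continuity problem in $\Mat(2,\bC)\oplus\bC$ and points again
to the suspected link with non-exposed faces. Further examples, and
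necessary or sufficient conditions, appear in \cite{Chen15,RSSW}. For two
observables, continuity is characterized by analytic eigenvalue
functions \cite{LLS,Winv,SW}. We know of no earlier extension of
(\ref{eq:WK}), or decision of the conjecture, for arbitrary algebras and
numbers of observables.

\subsection{Summary of the results}\label{sec:summary}

Put $d:=\dim J$, fix $1\leq k\leq d-2$, and let $\bG$ be the Grassmannian
manifold of $k$-dimensional spaces $V$. Let $\cD\subset\bG$ be the set
where $\Psi$ is discontinuous, and $\cN\subset\bG$ the set where $\bM$
has a non-exposed face. The conjecture is stated informally in \cite{WK}.
We make it precise with the \emph{birth set}
\[
\cB:=\overline{\inn\cN}\,\cap\,\overline{\inn(\bG\setminus\cN)},
\]
which separates the regions with and without non-exposed faces. In
Example~\ref{exa:staffel} we have $\cB=\cD=\{\varphi=\frac\pi3\}$. The
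whole boundary of $\cN$ would be the wrong choice, as it contains the
triangles.

The answer depends on the decomposition of $\cA$ into \emph{blocks},
\[
\cA\cong\cA_1\oplus\cdots\oplus\cA_s,\qquad
\cA_i=\Mat(n_i,\bK_i),\qquad \bK_i\in\{\bR,\bC,\mathbb H\}.
\]

\begin{Def}\label{def:exc}
The pair $(\cA,k)$ is \emph{exceptional} if $k\geq2$ and $\cA$ has a
direct summand of one of the following forms.
\begin{enumerate}[a)]
\item $\cC\oplus\cA_l\oplus\cA_h$, where $\cC$ is a sum of blocks with
$\dim\cC_{\rm sa}=k$, and $n_l=1$, $n_h\geq2$.
\item $\Mat(2,\bK)\oplus\Mat(2,\bK)$, where $k=2+\dim_\bR\bK$.
\end{enumerate}
\end{Def}

The algebras $\Mat(n,\bK)$ and $\Mat(n,\bK)\oplus\bR$ are never
exceptional. We prove the following, with codimensions taken in $\bG$.
\begin{itemize}
\item Outside a set of codimension two, the norm closure $\overline\cE$
is given by an explicit formula that extends (\ref{eq:WK}). Over one face
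of $\bM$ it contains a point, one half, or the whole of each fiber,
according to the signature of a quadratic form
(Theorem~\ref{thm:closure}). We call the second case the
\emph{Staffelberg type}.
\item The inclusion $\cB\subset\overline\cD$ holds if and only if
$(\cA,k)$ is not exceptional. In that case all births outside a set of
codimension two are of Staffelberg type (Theorem~\ref{thm:main}). So on a
generic curve in $\bG$ the inference is discontinuous at every birth.
\item The inclusion $\cD\subset\overline\cN$ holds without exception
(Theorem~\ref{thm:converse}).
\item Both $\cB\subset\cD$ and $\cD\subset\cB$ can fail in full matrix
algebras (Remark~\ref{rem:sharp}).
\end{itemize}
The link between the two phenomena is a criterion for non-exposed faces
in terms of ranks and inertia, Theorem~\ref{thm:nonexposed}. We do not
compute the norm closure on the omitted set of codimension two.

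\section{Faces, types and some notation}

From now on we identify $V\in\bG$ with the $(k+1)$-dimensional space
$U:=V+\bR\id$. Two states lie in the same fiber if and only if their
difference lies in $U^\perp\subset J$. We write
\[
K(U):=\{H\in U\mid H\succeq0,\ H\neq0\}.
\]
The kernel projection of an element of $K(U)$ is called \emph{exposed}.
For a projection $p\in\cA$ we put $p':=\id-p$, $J_p:=pJp$,
$\cS_p:=\cS\cap J_p$, and $\exp_1^p(X):=pe^X/\tr(pe^X)$ for $X\in J_p$.

We use the following results of \cite{Wsupp,Wtop,Wcont}. For their
validity in real algebras see Section~3 of \cite{Wcont}.
\begin{enumerate}
\item[(F1)] The states over a non-empty face $F$ of $\bM$ form a set
$\cS_p$, and the states of support $p$ project onto the relative interior
$\ri F$. A proper face is exposed if and only if $p$ is exposed. All
faces of a state space are exposed.
\item[(F2)] The map $\Psi$ restricts to a homeomorphism from $\ri F$ onto
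$\cE^p:=\exp_1^p(pUp)$. Moreover
$\Psi(\bM)=\rI(\cE)\subset\overline\cE$ and
${\rm d}_\cE(\rho)=S(\rho,\Psi(\pi(\rho)))$.
\item[(F3)] If the elements of $U$ commute, then $\Psi$ is continuous.
\end{enumerate}
By (F2) and compactness, $\Psi$ is continuous at $m$ if and only if
$\overline\cE$ has only one point over $m$. Also, ${\rm d}_\cE$ is
discontinuous at every point of $\overline\cE\setminus\rI(\cE)$.

The \emph{type} of a projection $p$ is the vector $\vr=(r_1,\ldots,r_s)$
of its ranks in the blocks, and its \emph{rank} is $\sum_ir_i$. Types are
ordered componentwise, $\vj<\vr$ means $\vj\leq\vr$ and $\vj\neq\vr$, and
$\ve_i$ are the unit vectors. Block $i$ is \emph{partial} for $p$ if
$0<r_i<n_i$. So $p$ is central if and only if no block is partial. With
$\beta_i:=\dim_\bR\bK_i$, the projections of type $\vj$ form a compact
connected manifold $\cP_\vj$ of dimension $\sum_i\beta_ij_i(n_i-j_i)$.
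The type of the negative spectral projection of $Y\in J$ is denoted by
$\nu(Y)$.

Let $H\succeq0$ have kernel projection $p$, and let $\dagger$ denote the
pseudo-inverse. If $p'Xp'$ is positive definite in $J_{p'}$, then $X\in J$
has the \emph{Schur complement}
\[
\kappa(X):=pXp-pX(p'Xp')^\dagger Xp\in J_p .
\]
The matrix $X$ is congruent in $\cA$ to $\kappa(X)+p'Xp'$, and
$pX^{-1}p=\kappa(X)^\dagger$ if $X\succ0$. We have $\kappa(H)=0$, and the
derivative of $\kappa$ at $H$ is $X\mapsto pXp$.

We use the dimension theory of semialgebraic sets \cite{BCR}, including
stratifications, the dimension of generic fibers and Sard's theorem.

\section{Walls in the Grassmannian manifold}

A discontinuity requires a boundary point of $\bM$ whose fiber is not a
singleton. In this section we describe the subspaces that have such a
fiber.

\begin{Def}
A \emph{critical pair} of $U$ is a pair $(H,Z)$ with $H\in K(U)$,
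$0\neq Z\in U^\perp$ and $HZ=0$. The \emph{wall set} $\cW\subset\bG$
consists of the subspaces having a critical pair. All other subspaces
are \emph{regular}. For a critical pair, with $p$ the kernel projection
of $H$, we define a vector space and a quadratic form on it by
\[
T:=\{B\in U\mid pBp=0\}/\bR H,\qquad Q(B):=\tr(ZBH^\dagger B).
\]
\end{Def}

The set $\cW$ is closed and semialgebraic. A matrix $H\in K(U)$ with
kernel projection $p$ belongs to no critical pair if and only if
$pUp=J_p$, that is, if and only if $\pi$ is injective on $\cS_p$.

Around $U$ we use the chart $L\mapsto\{X+LX\mid X\in U\}$ of $\bG$, where
$L:U\to U^\perp$ is linear and $L\id=0$.

\begin{Pro}\label{pro:wall}
The set $\cW$ has codimension at least one. It has a relatively open
subset $\cW^\circ$, with $\cW\setminus\cW^\circ$ of codimension at least
two, such that the following hold for $U\in\cW^\circ$.
\begin{enumerate}[a)]
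\item The critical pair $(H,Z)$ is unique up to scalar factors, the
support of $Z$ is $p$, and the type of $p$ is locally constant on
$\cW^\circ$.
\item Near $U$ the set $\cW$ is a $C^1$-hypersurface with tangent space
$\{L\mid\langle Z,LH\rangle=0\}$.
\item The form $Q$ is non-degenerate.
\end{enumerate}
\end{Pro}

\begin{proof}
Put $D:=\dim\bG=k(d-1-k)$ and fix a type $\vr$ that occurs in a critical
pair. The matrices $H\succeq0$ whose kernel projection $p$ has type $\vr$
form a manifold with normal space $J_p$. So the pairs $(H,Z)$ with
$Z\in J_p$ non-zero and traceless form a manifold of dimension $d-1$. Its
tangent vectors $(B,Y)$ are given by $pBp=0$, $\tr Y=0$ and $BZ+HY=0$.
The last equation means
\begin{equation}\label{eq:tangent}
Y\in-(H^\dagger BZ+ZBH^\dagger)+J_p.
\end{equation}
The triples $(H,Z,U)$ with $H\in U\subset Z^\perp$ form a bundle $M_\vr$
over this manifold. Its fibers are Grassmannians of dimension
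$(k-1)(d-2-k)$, so $\dim M_\vr=D+1$. The tangent vectors $(B,Y,L)$ of
$M_\vr$ are given by the additional conditions $B-LH\in U$ and
$Y+L^*Z\in U^\perp$. The set $\cW$ is the union of the images of the
projections $M_\vr\to\bG$.

The kernel of the derivative of such a projection consists of the pairs
$(B,Y)\in U\times U^\perp$ with $pBp=0$ and (\ref{eq:tangent}). Given
$B$, a solution $Y$ exists if and only if
\[
H^\dagger BZ+ZBH^\dagger\in U^\perp+J_p=(U\cap J_p^\perp)^\perp,
\]
which says that $B$ lies in the radical of $Q$. The solution is unique
modulo $U^\perp\cap J_p$. Thus the rank is at most $D-1$, and
\begin{equation}\label{eq:rank}
\text{rank}=D-1\quad\iff\quad
Q\text{ is non-degenerate and }U^\perp\cap J_p=\bR Z .
\end{equation}
In particular $\dim\cW\leq D-1$. We obtain $\cW^\circ$ by removing three
sets from $\cW$: the points near which $\cW$ is not a
$C^1$-hypersurface, the images of triples where the rank is less than
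$D-1$, and the images of triples where $Z$ is singular in $J_p$. Each has
dimension at most $D-2$. For the third set, note that these triples have
dimension at most $D$ and that $H$ and $Z$ can be rescaled. Now c)
follows from (\ref{eq:rank}).

Let $(H,Z)$ be any critical pair of $U\in\cW^\circ$. Every tangent vector
of $M_\vr$ satisfies $\langle Z,LH\rangle=\langle Z,B\rangle=0$, and the
rank is $D-1$. This proves b). The hyperplane in b) determines $\bR Z$
and $\bR H+\bR\id$, and then $HZ=0$ determines $\bR H$.

Finally, normalized critical pairs $(H_n,Z_n)$ of subspaces $U_n\to U$
converge to $(H,Z)$ up to scalar factors. For large $n$ the kernel of
$H_n$ has type at most $\vr$ and the support of $Z_n$ has type at least
$\vr$. Since $H_nZ_n=0$, both types equal $\vr$. The rank condition is
open in $M_\vr$, so $U_n\in\cW^\circ$ for large $n$.
\end{proof}

For $U\in\cW^\circ$ we normalize $\|H\|=\|Z\|=1$ and call
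$F:=\pi(\cS_p)$ the \emph{critical face}. We have $pUp=J_p\cap Z^\perp$,
hence
\begin{equation}\label{eq:dimT}
\dim T=k+1-\dim J_p=k-1-\dim F.
\end{equation}
So $T=0$ if and only if $F$ is a facet of $\bM$.

\begin{Rem}
Regularity is the non-degeneracy condition of semidefinite programming,
where its genericity is well known \cite{AHO}. The walls are pieces of
coisotropic hypersurfaces of determinantal varieties, and the conormal
argument above comes from that theory \cite{GKZ,Kohn}. Jiang and
Sturmfels \cite{JS} found these hypersurfaces in the study of non-closed
images of the positive semi-definite cone.
\end{Rem}

\section{Closures of Gibbsian families}

The additional limit states in (\ref{eq:WK}) come from second order
perturbation theory. As usual in that theory, the Schur complement serves
as an effective Hamiltonian.

\begin{Lem}\label{lem:limit}
Let $X_n\succeq\id$, $t_n\to\infty$ and $X_n/t_n\to H\neq0$, and let $p$
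be the kernel projection of $H$. Then $\kappa(X_n)\succeq p$ and
$e^{-X_n}-p\,e^{-\kappa(X_n)}\to0$.
\end{Lem}

\begin{proof}
We have $0\prec X_n^{-1}\preceq\id$, which gives the first claim, and
\[
HX_n^{-1}=(H-X_n/t_n)X_n^{-1}+\id/t_n\to0 .
\]
So $p'X_n^{-1}\to0$, hence
$X_n^{-1}-\kappa(X_n)^\dagger=X_n^{-1}-pX_n^{-1}p\to0$. Now apply the
continuous function on $[0,1]$ given by $x\mapsto e^{-1/x}$ and
$0\mapsto0$.
\end{proof}

Every $\rho\in\overline\cE\setminus\cE$ is a limit of states
$\exp_1(-X_n)$, where $X_n\in U$ has least spectral value $1$ and
$\|X_n\|\to\infty$. Along a subsequence, $X_n/\|X_n\|$ converges to an
element of $K(U)$. If $p$ is its kernel projection, the lemma gives
\begin{equation}\label{eq:limit}
\rho=\lim_{n\to\infty}\exp_1^p(-\kappa(X_n))\in\cS_p,\qquad
\liminf_{n\to\infty}\tr(p\,e^{-\kappa(X_n)})>0 .
\end{equation}

\begin{Thm}\label{thm:closure}
If $U$ is regular, then $\overline\cE=\rI(\cE)$. If $U\in\cW^\circ$, then
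\begin{equation}\label{eq:closure}
\overline\cE=\rI(\cE)\,\cup\,
\overline{\{\exp_1^p(pXp+Q(B)Z)\mid X\in U,\ B\in T\}} .
\end{equation}
For $m$ in the relative interior of the critical face $F$, the fiber is a
segment parallel to $Z$ with $\Psi(m)$ in its interior. The norm closure
meets this segment
\begin{enumerate}
\item in $\Psi(m)$ alone, if $T=0$;
\item in the closed part that starts at $\Psi(m)$ in the direction
$\pm Z$, if $T\neq0$ and $\pm Q$ is positive definite (Staffelberg type);
\item in the whole segment, if $Q$ is indefinite.
\end{enumerate}
In case 1 the inference is continuous. In cases 2 and 3 its set of
discontinuities is $\ri F$, and ${\rm d}_\cE$ is discontinuous too.
\end{Thm}

\begin{proof}
Over $\ri\bM$ the closures agree by (F2). If two distinct states lie over
a boundary point $m$, their difference belongs to a critical pair. This
is impossible for regular $U$. For $U\in\cW^\circ$ both states then lie
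in $\cS_p$ and differ by a multiple of $Z$. So their midpoint has support
$p$, and $m\in\ri F$. It remains to study the fibers over $m\in\ri F$.

Such a fiber is $(\Psi(m)+\bR Z)\cap\cS_p$, and $\Psi(m)$ has support
$p$. An interior point $\sigma$ of the segment has the form
$\exp_1^p(pXp+\tau Z)$ with $X\in U$ and
$\tau=\langle Z,\ln\sigma\rangle$, the logarithm being taken in $p\cA p$.
The number $-\tau$ is the derivative of the entropy in direction $Z$.
Hence $\tau$ increases strictly along the segment and vanishes at
$\Psi(m)$. Since $\Psi|_{\ri F}$ is continuous, the right-hand side of
(\ref{eq:closure}) meets the fiber as described in 1--3.

We show ``$\supset$'' in (\ref{eq:closure}). For $X,B\in U$ with $pBp=0$
consider the parabola $X_t:=t^2H+tB-X+c\id$. Then
\[
\kappa(X_t)\to cp-pXp-pBH^\dagger Bp\qquad(t\to\infty).
\]
If $c$ is large, the same computation shows $X_t\succeq\id$ for large
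$t$. By Lemma~\ref{lem:limit}, the state $\exp_1^p(pXp+pBH^\dagger Bp)$
lies in $\overline\cE$. This suffices because
$pBH^\dagger Bp\in Q(B)Z+pUp$.

For ``$\subset$'' there is nothing to prove in case~3. So we may assume
that $T=0$ or that $Q$ is positive definite. Let $\rho\in\overline\cE$
lie over $m\in\ri F$, and choose $X_n$ as in (\ref{eq:limit}). The limit
of $X_n/\|X_n\|$ is orthogonal to $\rho$, hence to $\Psi(m)$. So it
annihilates $p$ and equals $H$, by uniqueness of the critical pair.
Identify $T$ with a complement of $\bR H$ in $U\cap J_p^\perp$, and
choose $C$ with $U=\bR H\oplus T\oplus C$. Then
\[
X_n=t_n(H+b_n+x_n),\qquad t_n\to\infty,\quad
T\ni b_n\to0,\quad C\ni x_n\to0,
\]
and expanding the Schur complement gives
\begin{align*}
\kappa(X_n)&=t_n\big[px_np-pb_nH^\dagger b_np+o(\|x_n\|+\|b_n\|^2)\big],\\
\tau_n:=-\langle Z,\kappa(X_n)\rangle
&=t_n\big[Q(b_n)+o(\|x_n\|+\|b_n\|^2)\big].
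\end{align*}
If $T\neq0$ and $\tau_n\geq0$ infinitely often, then $\rho$ lies in the
right-hand side of (\ref{eq:closure}) by (\ref{eq:limit}). Otherwise
$\|b_n\|^2=o(\|x_n\|)$, so $\kappa(X_n)=t_n[px_np+o(\|x_n\|)]$. Here
$x\mapsto pxp$ is injective on $C$.

Suppose $t_n\|x_n\|\to\infty$. Then a subsequence of
$\kappa(X_n)/\|\kappa(X_n)\|$ converges to a non-zero $Y\succeq0$ in
$pUp$. The numbers
$\langle\exp_1^p(-\kappa(X_n)),\kappa(X_n)\rangle$ are bounded, by
(\ref{eq:limit}) and because $xe^{-x}$ is bounded for $x\geq0$. Therefore
$\langle\Psi(m),Y\rangle=\langle\rho,Y\rangle=0$, which is impossible as
$\Psi(m)$ has support $p$. So a subsequence of $\kappa(X_n)$ converges to
an element of $pUp$, and $\rho\in\cE^p$.
\end{proof}

For the Staffelberg family, $H$ is proportional to
$(\id_2-\sigma_2)\oplus0$ and $Z$ to $\rho(0)-0_2\oplus1$. The space $T$
is spanned by $\sigma_1\oplus0$, on which $Q$ is positive. So
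(\ref{eq:closure}) becomes (\ref{eq:WK}). In full matrix algebras,
discontinuities in codimension one begin at four observables.

\begin{Cor}\label{cor:full}
For $\cA=\Mat(n,\bC)$ the set $\cD$ contains a hypersurface if and only
if $4\leq k\leq n^2-2$.
\end{Cor}

\begin{proof}
On $\cW^\circ$ we have $\dim J_p\geq4$, so $T\neq0$ requires $k\geq4$ by
(\ref{eq:dimT}). Conversely, put $r:=\lfloor\sqrt k\rfloor$. Then
$2\leq r<n$ and $1\leq k+1-r^2\leq2r(n-r)$. Take $p$ of rank $r$,
$H:=p'$, and a traceless $Z$ of support $p$. The form $Q$ is
non-degenerate and indefinite on the $2r(n-r)$-dimensional space
$(J_p+J_{p'})^\perp$. Choose a non-degenerate subspace $T$ of dimension
$k+1-r^2$ and put $U:=\bR H+(J_p\cap Z^\perp)+T$. By (\ref{eq:rank}) the
image of $M_r$ contains a hypersurface. Its points in $\cW^\circ$ have
$T\neq0$.
\end{proof}

\section{The metamorphosis in arbitrary dimension}

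We now attach two finite sets of types to a subspace. Generically they
decide whether $\bM$ has non-exposed faces, and their change across a
wall can be controlled.

\subsection{Non-exposed faces and inertia}

\begin{Def}
Let $R(U)$ be the set of types of exposed projections, and put
\begin{align*}
R^\circ(U)&:=\{\vj\mid \vj<\vr\text{ for some }\vr\in R(U)\},\\
I(U)&:=\{\vj\mid \vj\geq\nu(Y)\text{ for some }0\neq Y\in U^\perp\}.
\end{align*}
A regular subspace $U$ is \emph{neighborly} if
$R^\circ(U)\cap I(U)=\emptyset$.
\end{Def}

\begin{Lem}\label{lem:stable}
Let $U\in\bG$.
\begin{enumerate}[a)]
\item If $H\in K(U)$ belongs to no critical pair and has kernel of type
$\vr$, then $R(\tilde U)$ contains every $\vj\leq\vr$ for all $\tilde U$
near $U$.
\item If $0\neq Y\in U^\perp$ belongs to no critical pair, then $U^\perp$
contains an invertible matrix with the same value of $\nu$. Hence
$\nu(Y)\in I(\tilde U)$ for all $\tilde U$ near $U$.
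\item On $\bG\setminus\cW$ the sets $R$ and $I$ are locally constant, and
$R$ is closed downwards.
\end{enumerate}
\end{Lem}

\begin{proof}
a) As $pUp=J_p$, the map $\kappa|_U$ is a submersion at $H$. By the
implicit function theorem, $\kappa|_{\tilde U}$ attains every small value
in $J_p$ at a point near $H$. Choose a positive semi-definite value whose
kernel in $p\cA p$ has type $\vj$.

b) Let $z\neq0$ be the kernel projection of $Y$. If $zU^\perp z$ missed
the positive definite cone of $J_z$, separation would give an element of
$K(U)\cap J_z$, hence a critical pair. So $zY_1z$ is positive definite in
$J_z$ for some $Y_1\in U^\perp$. Take $Y+\eps Y_1$ with small $\eps>0$.

c) Pass to limits of unit vectors in $K(U_n)$ or $U_n^\perp$ as
$U_n\to U$. In the limit the type of the kernel can only increase, and
$\nu$ can only decrease. Now use a) and b).
\end{proof}

For a projection $q$ of type $\vj$ let
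$U_q:=U\cap J_{q'}=\{X\in U\mid Xq=0\}$. Its dimension is at least
\begin{equation}\label{eq:delta}
\delta(\vj):=k+1-d+\dim J_{q'}=k+1-\dim J_q-\dim\cP_\vj ,
\end{equation}
with equality if and only if $U+J_{q'}=J$. Near a point of equality the
space $U_q$ depends continuously on $q$. Therefore
\begin{equation}\label{eq:open}
q\text{ exposed},\ \dim U_q=\delta(\vj)\quad\Longrightarrow\quad
\text{all projections near $q$ are exposed.}
\end{equation}
Part a) of the next lemma is a form of the eigenvalue criterion for the
unique determination of states of low rank \cite{Chen13,CHST}.

\begin{Lem}\label{lem:neighborly}
Let $U$ be regular and $\vj\in R(U)$.
\begin{enumerate}[a)]
\item If $\vj\notin I(U)$, then every $q\in\cP_\vj$ is exposed and
$\dim U_q=\delta(\vj)$. If $\vj\in I(U)$, then $U_q\cap K(U)=\emptyset$
for some $q\in\cP_\vj$.
\item Let $U$ be neighborly. If $\vj\in R^\circ(U)$, then
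$\delta(\vj)\geq2$. If $\delta(\vj)\geq1$, then $\vj\notin I(U)$.
\end{enumerate}
\end{Lem}

\begin{proof}
a) If $q$ is not exposed, separation gives a non-zero $P\succeq0$ in
$J_{q'}$ orthogonal to $U_q$. Then $P=q'Yq'$ for some $Y\in U^\perp$. If
$\dim U_q>\delta(\vj)$, there is a non-zero $Y\in U^\perp$ with
$q'Yq'=0$. In both cases $\nu(Y)\leq\vj$.

If $\vj\in I(U)$, Lemma~\ref{lem:stable} gives an invertible
$Y\in U^\perp$ with $\nu(Y)\leq\vj$. Choose $q\in\cP_\vj$ above its
negative spectral projection. Then $q'Yq'$ is positive definite in
$J_{q'}$, so $U_q\cap K(U)=\emptyset$.

b) Let $\vj\in R^\circ(U)$, and choose $q\in\cP_\vj$ strictly below an
exposed projection. By a) it is exposed itself, so
$\delta(\vj)=\dim U_q\geq2$.

For the second claim we may assume that $\vj$ is maximal in $R(U)$. Then
the exposed projections form a non-empty closed subset of $\cP_\vj$. Each
has $\dim U_q=1$, since otherwise a non-zero boundary point of the cone
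$U_q\cap K(U)$ would have a larger kernel. If $\delta(\vj)\geq1$, this
subset is open by (\ref{eq:open}). So it equals $\cP_\vj$, and a) gives
$\vj\notin I(U)$.
\end{proof}

\begin{Thm}\label{thm:nonexposed}
If $U$ is neighborly, then all faces of $\bM$ are exposed. The converse
holds for all $U$ outside a semialgebraic set of codimension at least one.
\end{Thm}

\begin{proof}
The projection of a proper face lies below an exposed projection. So the
first claim follows from Lemma~\ref{lem:neighborly}~a).

Fix $\vj\neq0$, and put $\delta:=\delta(\vj)$ and $\gamma:=\dim\cP_\vj$.
For fixed $q\in\cP_\vj$ and $c\geq\max(0,\delta)$, the condition
$\dim U_q=c$ on the subspace $U/\bR\id$ of $J/\bR\id$ is a Schubert
condition of codimension $c(c-\delta)$, unless it is void. So for $U$
outside a set of codimension one, and for all such $\vj$ and $c$,
\begin{equation}\label{eq:schubert}
\dim\cP^c\leq\gamma-c(c-\delta),\qquad\text{where}\quad
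\cP^c:=\{q\in\cP_\vj\mid\dim U_q=c\}.
\end{equation}
Let such a $U$ be regular and have only exposed faces. Since $\pi$ is
injective over each proper face, every non-zero projection below an
exposed one belongs to a face of $\bM$, so it is exposed. In particular
the set $E$ of exposed projections in $\cP_\vj$ is closed.

Clearly $0\notin I(U)$. Let $0\neq\vj\in R^\circ(U)$, say
$\vr:=\vj+\ve_i\in R(U)$. Consider the pairs $(H,q)$, where $H\in K(U)$
has a kernel projection $p$ of type $\vr$, and $q\in\cP_\vj$ lies below
$p$. As $\kappa|_U$ is a submersion at $H$, these pairs form a set of
dimension
\[
(k+1-\dim J_p)+\beta_ij_i=k-\dim J_q=\delta+\gamma-1 .
\]
In each pair $q$ is exposed, so $H$ is a non-zero boundary point of the
cone $U_q\cap K(U)$. If $q\in\cP^c$, then $c\geq2$ and these points $H$
form a set of dimension at most $c-1$. Hence there is
$c\geq\max(2,\delta)$ with $E\cap\cP^c\neq\emptyset$ and
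\[
\delta+\gamma-1\leq\gamma-c(c-\delta)+c-1 .
\]
This says $(c-\delta)(c-1)\leq0$, so $c=\delta\geq2$. By
(\ref{eq:schubert}) the complement of $\cP^\delta$ in $\cP_\vj$ has
codimension at least three, so $\cP^\delta$ is connected and dense. The
set $E\cap\cP^\delta$ is non-empty and closed in $\cP^\delta$, and it is
open by (\ref{eq:open}). Thus $E=\cP_\vj$, and $\vj\notin I(U)$ by
Lemma~\ref{lem:neighborly}~a).
\end{proof}

\begin{Cor}\label{cor:birth}
A subspace lies in $\cB$ if and only if it is a limit both of neighborly
subspaces and of regular subspaces that are not neighborly. We have
$\cB\subset\cW$, and $\cB\cap\cW^\circ$ is dense in $\cB$.
\end{Cor}

\begin{proof}
Both classes of regular subspaces are open by Lemma~\ref{lem:stable}. By
Theorem~\ref{thm:nonexposed} their closures are
$\overline{\inn(\bG\setminus\cN)}$ and $\overline{\inn\cN}$. This proves
the first two claims. The closures cover $\bG$, so removing $\cB$
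disconnects every small ball around a point of $\cB$. A semialgebraic set
of codimension two cannot do this.
\end{proof}

\subsection{Crossing a wall}

We begin with a way of making $Z$ invertible without creating negative
eigenvalues. It needs a partial block, so it is unavailable in
commutative algebras.

\begin{Lem}\label{lem:unfold}
Let $H\succeq0$ have kernel projection $p$. Let $Z\in J$ have support $p$
and a negative eigenvalue in a partial block. Then there are
$Y_1,Y_2\in H^\perp$ such that $Z+\eps Y_1+\eps^2Y_2$ is invertible, with
the same value of $\nu$ as $Z$, for small $\eps>0$. This remains true if
arbitrary elements of $J_p$ are added to $Y_1$ and $Y_2$.
\end{Lem}

\begin{proof}
In the partial block choose unit vectors $v,w$ with $pv=0$ and
$Zw=-\lambda w$, $\lambda>0$. Put $Y_1:=vw^*+wv^*$ and
$Y_2:=\eta(p'-c\,vv^*)$. Here $c>0$ is chosen such that $Y_2\perp H$, and
$0<\eta<1/(c\lambda)$. Eliminating the $p$-corner of
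$Z+\eps Y_1+\eps^2Y_2$ leaves
$\eps^2(Y_2+\lambda^{-1}vv^*)+O(\eps^3)$, which is positive definite in
$J_{p'}$. The $p$-corners of $Y_1$ and $Y_2$ only affect the error term.
\end{proof}

Let $U\in\cW^\circ$. The wall divides a small neighborhood of $U$ into two
connected sides $O_+$ and $O_-$, where the directions $L$ with
$\langle Z,LH\rangle>0$ point into $O_+$. The sets $R,R^\circ,I$ are
constant on each side, with values $R_\pm,R^\circ_\pm,I_\pm$. We put
\[
\va:=\nu(-Z),\qquad\vb:=\nu(Z),\qquad\vr:=\va+\vb .
\]
So $\vr$ is the type of $p$, and $\va,\vb\neq0$ since $Z$ is traceless.
Replacing $Z$ by $-Z$ exchanges the sides, exchanges $\va$ with $\vb$,
and changes the sign of $Q$.

\begin{Lem}\label{lem:cross}
The following hold at $U\in\cW^\circ$.
\begin{enumerate}[a)]
\item We have $\va\in I_+$. If $a_i>0$, then $\vr-\ve_i\in R_+$.
\item If $Q$ takes a positive value, then $\vr\in R_+$ and $O_+$ is not
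neighborly.
\item We have $R_-\subset R_+\cup\{\vj\mid\vj\leq\vr\}$ and
$I_-\subset I_+\cup\{\vj\mid\vj\geq\vb\}$.
\item If $T=0$ and $b_h>0$ for a partial block $h$, then $\vb\in I_+$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $U'\ni\id$ be a complement of $\bR H$ in $U$. By
Proposition~\ref{pro:wall}~b), for small $\eps>0$ we have
\begin{equation}\label{eq:side}
U'+\bR(H+\eps y_\eps)\in O_+\qquad\text{if}\quad y_\eps\to y,\quad
\langle Z,y\rangle>0.
\end{equation}

a) For the second claim let $y_\eps=y$ be a rank-one projection in block
$i$ below the positive spectral projection of $Z$. For the first choose
$c$ such that $Y:=p'-cp$ is traceless. Then $\nu(-Z+\eps Y)=\va$. This
matrix is orthogonal to the subspace with chart coordinate
$LX=\eps\langle Y,X\rangle Z/(1-\eps\langle Y,Z\rangle)$, which lies in
$O_+$ because $\langle Y,H\rangle>0$.

b) Let $Q(B)>0$ and choose $U'\ni B$. Put $\eps:=t^2$ and
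$y_\eps:=pB(H+tp'Bp')^\dagger Bp$. Then $\kappa(H+tB+\eps y_\eps)=0$ and
$\langle Z,y_\eps\rangle\to Q(B)$. So $\vr\in R_+$ by (\ref{eq:side}),
and $\va\in R_+^\circ\cap I_+$.

c) Take limits of unit vectors from the side $O_-$, as in
Lemma~\ref{lem:stable}~c). Unless the limit is $H$ or $\pm Z$,
Lemma~\ref{lem:stable} shows that the type in question lies in $R_+$,
respectively $I_+$. The limit $-Z$ is covered by a).

d) The condition $T=0$ means $U^\perp+J_p=H^\perp$. So $Y_1,Y_2$ in
Lemma~\ref{lem:unfold} can be chosen in $U^\perp$. Then $U^\perp$
contains an invertible matrix with $\nu=\vb$, and
Lemma~\ref{lem:stable}~b) applies.
\end{proof}

\subsection{Births at a facet}

By Lemma~\ref{lem:cross}~b) the form $Q$ is never indefinite at a birth.
It remains to decide when a birth with $T=0$ is possible. We first show
that a cylinder is the only neighborly alternative to a cone.

\begin{Lem}\label{lem:cylinder}
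Let $U$ be neighborly, and let $z$ be an exposed central projection with
$\dim J_z=k\geq2$. Suppose $n_g\geq2$ for all blocks $g$ outside $z$.
Then $z\cA\cong\Mat(2,\bK)$, and a block outside $z$ is isomorphic to
$z\cA$.
\end{Lem}

\begin{proof}
Let $\vz$ be the type of $z$, and let $H_0\in K(U)$ have kernel
projection $z$. By regularity $X\mapsto zX$ maps $U$ onto $J_z$, with
kernel $\bR H_0$. So for $x\in\cS_z$ there is a unique $X(x)\in K(U)$
such that $zX(x)=x$ and $z'X(x)$ is singular in $z'\cA$. It depends
continuously on $x$. Let $f(x)\preceq z'$ be the kernel projection of
$z'X(x)$ in $z'\cA$.

Let $x$ be a pure state in block $i$, and let $g$ be a block that meets
$f(x)$. Then $\vz-\ve_i+\ve_g\in R(U)$. If $y\preceq z$ is a projection
and $v$ is a rank-one projection in block $g$, then by (\ref{eq:delta})
the type of $z-y+v$ has
\[
\delta=\dim J_y-\beta_g(n_g-1)\leq\dim J_y-1 .
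\]
We apply Lemma~\ref{lem:neighborly}~b) twice. Taking $y$ of type
$\ve_i+\ve_l$ with $l\neq i$ shows that $z$ contains no second block. So
$z\cA=\cA_i$, and $n_i\geq2$. Taking $y$ of type $\ve_i$ shows that
$\vz-\ve_i+\ve_g$ is maximal in $R(U)$. So $f(x)$ has rank one for every
pure $x$. Thus $f$ is continuous on the connected set of pure states in
$\cS_z$, and maps it to the projective space $\bP:=\cP_{\ve_g}$ of a
single block $g$.

Fix $y\preceq z$ of rank two. Then $\cS_y$ is a ball whose boundary is a
$\beta_i$-sphere of pure states. Consider
\[
\Omega:=\{(v,x)\in\bP\times\cS_y\mid v\preceq f(x)\}.
\]
Its fiber over $v$ is identified by $x\mapsto X(x)$ with a base of the
cone $U_q\cap K(U)$, where $q=z-y+v$. The type of $q$ lies in
$R^\circ(U)$. By Lemma~\ref{lem:neighborly} all these $q$ are exposed,
and the spaces $U_q$ have constant dimension at least two. So $\Omega$ is
a bundle of closed balls of positive dimension over $\bP$. The boundary
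sphere bundle $\partial\Omega$ consists of the points where the kernel of
$X(x)$ exceeds $q$. It is the union of two disjoint closed sets: the set
$\Omega_1$ where $x$ is pure, and the set $\Omega_2$ where $f(x)$ has
rank at least two. The set $\Omega_1$ is the graph of
$f|_{\partial\cS_y}$.

Suppose $\Omega_2=\emptyset$. Then $(v,x)\mapsto x$ is injective. Its
image is closed, and it is open in $\cS_y$ because ``$f(x)$ has type
$\ve_g$'' is an open condition. So $\Omega$ is homeomorphic to a ball.
This is impossible, since $\Omega$ is homotopy equivalent to the closed
manifold $\bP$ of positive dimension.

Hence $\partial\Omega$ is disconnected. It is therefore a trivial
two-sheeted covering of $\bP$, and $\Omega_1$ is one sheet. So $f$ maps
the sphere $\partial\cS_y$ homeomorphically onto $\bP$, which forces
$n_g=2$ and $\beta_g=\beta_i$. Any two pure states of $\cS_z$ lie in a
common $\cS_y$, so $f$ is injective on pure states. As one sphere
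$\partial\cS_y$ already covers $\bP$, we get $n_i=2$.
\end{proof}

\begin{Pro}\label{pro:facet}
If some $U\in\cB\cap\cW^\circ$ has $T=0$, then $(\cA,k)$ is exceptional.
\end{Pro}

\begin{proof}
By Corollary~\ref{cor:birth} we may assume that $O_+$ is neighborly and
$O_-$ is not. We have $k\geq2$, since a segment has no non-exposed faces,
and $\dim J_p=k+1$ by (\ref{eq:dimT}). For $q\preceq p$ of type $\vj$,
formula (\ref{eq:delta}) becomes
\begin{equation}\label{eq:delta2}
\delta(\vj)=\dim J_{p-q}-\sum_g\beta_gj_g(n_g-r_g).
\end{equation}
An exposed projection $q$ of a regular subspace has $\dim J_q\leq k$, so
$\vr\notin R_-$. Lemma~\ref{lem:cross}~a) and c) now give
\begin{equation}\label{eq:Rminus}
R_-\subset R_+\cup\{\vj\mid\vj\leq\vr-\ve_i\text{ for some $i$ with }b_i>0\}.
\end{equation}
If $\va=\vb$, they give $R_-\subset R_+$ and $I_-\subset I_+$, and $O_-$
would be neighborly. So $\va\neq\vb$.

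\emph{Step 1: $p$ is not central.} Suppose it is. If $a_h,b_h>0$ for some
$h$, then $\va\leq\vr-\ve_h$, so $\vr-\ve_h\in R_+\cap I_+$. As
$\delta(\vr-\ve_h)=1$, this contradicts Lemma~\ref{lem:neighborly}~b).
Thus $Z$ is definite on each block of $p$, and $\cP_\vb$ is a single
point. Since $\vb\in I_-$, Lemma~\ref{lem:neighborly}~a) shows
$\vb\notin R_-$.

Take $\vj\in R_-^\circ\cap I_-$. Then $\vj\not\geq\vb$, so $\vj\in I_+$
and hence $\vj\notin R_+^\circ$. By (\ref{eq:Rminus}) we have
$\vj\leq\vr-\ve_i$ for a block $i$ on which $Z$ is negative definite. For
any $q\in\cP_\vj$ choose a rank-one projection $y\preceq p-q$ in block
$i$. With $U'$ as in (\ref{eq:side}), there is a unique $X\in U'$ such
that $pX=Z+y/|\langle Z,y\rangle|$, and $X$ is bounded uniformly in $q$.
So for small $\eps>0$, independent of $q$, the matrix $H-\eps Z+\eps X$
is positive semi-definite and annihilates $q$. It lies in the subspace
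$U'+\bR(H-\eps Z)\in O_-$. By Lemma~\ref{lem:neighborly}~a) this
contradicts $\vj\in I_-$.

\emph{Step 2: there is only one partial block $h$, and $r_h=1$.} Let $h$
be partial. Suppose first that $p$ lies in block $h$. Then
$\va,\vb\leq\vr-\ve_h\in R_+$, and $\va,\vb\in I_+$ by
Lemma~\ref{lem:cross}~a) and d). Neighborliness gives
$\va=\vr-\ve_h=\vb$, which was excluded. So $p$ meets at least two blocks.

Fix $i$ with $a_i>0$, and let $l\neq i$ be any index with $r_l>0$. Then
$\vj:=\vr-\ve_i-\ve_l\in R_+^\circ$, so $\delta(\vj)\geq2$. By
(\ref{eq:delta2}) we get
\begin{equation}\label{eq:partial}
r_g=1\quad\text{and}\quad g\in\{i,l\}\qquad\text{for every partial block }g.
\end{equation}
If there were two partial blocks, then $l$ would be unique and
$\vr=\ve_i+\ve_l$. This contradicts $\dim J_p\geq3$. So $\vr-\ve_h$ is
the type of a central projection $z$ with $\dim J_z=k$.

\emph{Step 3: $a_h=1$.} Otherwise $b_h=1$, so $\vb\in I_+$, and
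$i\neq h$. By (\ref{eq:partial}) the only possible $l$ is $h$. Hence
$\vr=n_i\ve_i+\ve_h$, with $n_i\geq2$ because $k\geq2$. If $a_i<n_i$,
then $\va<\vr-\ve_i$. If $a_i=n_i$, then $\vb=\ve_h<\vr-\ve_i$. Both
contradict neighborliness, because $\vr-\ve_i\in R_+$.

By Step 3 and Lemma~\ref{lem:cross}~a), the projection $z$ is exposed on
$O_+$. Block $h$ lies outside $z$ and has $n_h\geq2$. If some block
outside $z$ has size one, we are in case a) of
Definition~\ref{def:exc}. Otherwise Lemma~\ref{lem:cylinder} gives
case~b).
\end{proof}

\subsection{The cone and the cylinder}

We show that every exceptional pair has a point of $\cB\cap\cW^\circ$
with $T=0$. We describe subspaces by affine surjections
$\phi:\{X\in J\mid\tr X=1\}\to\bR^k$, with $U$ spanned by $\id$ and the
components of $\phi$. The assignment $\phi\mapsto U$ is a submersion, and
$\phi(\cS)$ is affinely isomorphic to $\bM$. The restrictions of $\phi$
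to the state spaces of the blocks can be prescribed independently.

The following test will be used. Let $k\geq2$. Suppose that a pure state
$\rho$ of block $h$ is mapped to the interior of $\phi(\cS)$, and that
the images of block $h$ and of some other block both meet the boundary.
Then $U$ is not neighborly. Indeed, the fiber of $\rho$ contains an
invertible state $\sigma$, and $\sigma-\rho$ shows $\ve_h\in I(U)$. The
singular elements of $K(U)$ form a connected set. It is covered by two
non-empty closed sets, on which the kernel meets block $h$, respectively
another block. These sets intersect, so $\ve_h\in R^\circ(U)$.

In each example we define, near a given $\phi$, a smooth function
$\eps(\phi)$ without critical points such that
\begin{itemize}
\item for $\eps>0$ all faces are exposed;
\item for $\eps<0$ the test applies;
\item for $\eps=0$ there is a facet over which $\phi|_\cS$ is not
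injective.
\end{itemize}
By Corollary~\ref{cor:birth} the hypersurface $\{\eps=0\}$ is then mapped
into $\cB$. For reasons of dimension its image meets $\cW^\circ$. There
the facet is the critical face, so $T=0$.

\begin{Exa}[Cone]\label{exa:cone}
In case a) of Definition~\ref{def:exc}, let $\phi$ map
$\cS(\cC\oplus\cA_l)$ isomorphically onto a $k$-dimensional cone $C$ with
base $\phi(\cS(\cC))$. Take $m$ in the relative interior of the base,
$m+u$ in the interior of $C$, and a rank-one projection $y\in\cA_h$. On
$\cS(\cA_h)$ put $\phi(\rho):=m+(1-\langle\rho,y\rangle)u$. Map all
remaining blocks into the interior of $C$.

For nearby $\phi$, let $\eps$ be the least signed height of
$\phi(\cS(\cA_h))$ over the base. It is a simple eigenvalue in $\cA_h$,
hence smooth, and translating the image of this block changes it at a
non-zero rate. For $\eps\geq0$ the set $\phi(\cS)$ is the cone, all of
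whose faces are exposed. For $\eps=0$ a point of the base has two
preimages. For $\eps<0$ the lowest point comes from block $h$ and the
highest from block $l$, while the pure states of $\cA_h$ orthogonal to
$y$ are mapped to the interior.

The smallest instance is $\Mat(2,\bR)\oplus\bR^3$ with $k=2$, where an
ellipse leaves a triangle through an edge.
\end{Exa}

\begin{Exa}[Cylinder]\label{exa:cylinder}
In case b) of Definition~\ref{def:exc}, let $\phi$ embed the two
$(k-1)$-dimensional state spaces as ellipsoids $E_h,E_l$ in distinct
hyperplanes $\Pi_h,\Pi_l$. Arrange that $E_h\cap\Pi_l=\emptyset$ and that
$E_l$ touches $\Pi_h$ in one point. Map all remaining blocks into the
interior of the convex hull. For nearby $\phi$, let $\eps$ be the least
signed height of $E_l$ over $\Pi_h$.

For $\eps>0$ the sum of the heights over $\Pi_h$ and $\Pi_l$ is positive
on $\phi(\cS)$. A projective transformation with this denominator makes
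the hyperplanes parallel. The proper faces of the convex hull of two
ellipsoids in parallel hyperplanes are the ellipsoids, their boundary
points, and the segments joining boundary points with equal normal. All
of them are exposed. For $\eps=0$ the facet in $\Pi_h$ is the image of a
$k$-dimensional face of $\cS$.

For $\eps<0$ the ellipsoid $E_l$ has points on both sides of $\Pi_h$, and
a point $x\in\Pi_h\setminus E_h$. The boundary point of $E_h$ between its
center and $x$ is then an interior point of $\phi(\cS)$. The points of
$\phi(\cS)$ farthest from $\Pi_h$ and from $\Pi_l$ lie in $E_l$ and in
$E_h$, respectively. So the test applies.
\end{Exa}

\section{Births and discontinuities}

We can now answer the conjecture of Weis and Knauf.

\begin{Thm}\label{thm:main}
For every real *-subalgebra $\cA$ of $\Mat(N,\bC)$ and every $k$ the
following are equivalent.
\begin{enumerate}
\item The pair $(\cA,k)$ is not exceptional.
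\item Every $U\in\cB\cap\cW^\circ$, hence every birth outside a set of
codimension two, is of Staffelberg type. In particular its
maximum-entropy inference and its entropy distance are discontinuous.
\item We have $\cB\subset\overline\cD$.
\end{enumerate}
For exceptional pairs, $\cB$ contains a hypersurface disjoint from
$\overline\cD$.
\end{Thm}

\begin{proof}
Assume 1 and let $U\in\cB\cap\cW^\circ$. Proposition~\ref{pro:facet}
gives $T\neq0$. One side of the wall is neighborly, so
Lemma~\ref{lem:cross}~b) shows that the non-degenerate form $Q$ is
definite. Now 2 follows from Theorem~\ref{thm:closure}. Statement 2
implies 3 by Corollary~\ref{cor:birth}.

For an exceptional pair, Examples~\ref{exa:cone} and~\ref{exa:cylinder}
give $U\in\cB\cap\cW^\circ$ with $T=0$. By Proposition~\ref{pro:wall} and
(\ref{eq:dimT}), each nearby subspace is regular or lies in $\cW^\circ$
with $T=0$. So $U\notin\overline\cD$. Near $U$ the hypersurface $\cW$
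separates the same two sides, so it lies in $\cB$.
\end{proof}

In the opposite direction no genericity is needed. We use the following
perturbation argument.

\begin{Lem}\label{lem:perturb}
Let $(H,Z)$ be a critical pair of $U\in\bG$ that satisfies the hypothesis
of Lemma~\ref{lem:unfold}. Suppose that a projection $q\preceq p$ has
type greater than $\nu(Z)$ and that $\dim J_q\leq k$. Then
$U\in\overline{\inn\cN}$.
\end{Lem}

\begin{proof}
Choose $Y_1,Y_2$ traceless in Lemma~\ref{lem:unfold}. This gives an
invertible $\tilde Z\perp\{\id,H\}$ arbitrarily close to $Z$, with
$\nu(\tilde Z)=\nu(Z)$. Move $U$ slightly such that
$H\in U\subset\tilde Z^\perp$. Then $\nu(Z)\in I$ holds on a neighborhood
of $U$. Within it, move $U$ such that it contains $H+\eps(p-q)$, where
$\eps>0$. Keep this matrix and $\id$, and perturb the other $k-1$ basis
vectors to achieve $qUq=J_q$. By Lemma~\ref{lem:stable} we have
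$\nu(Z)\in R^\circ\cap I$ on an open set. Now use
Theorem~\ref{thm:nonexposed}.
\end{proof}

\begin{Thm}\label{thm:converse}
For every $\cA$ and every $k$ we have $\cD\subset\overline\cN$.
\end{Thm}

\begin{proof}
We first show that $\overline\cE=\rI(\cE)$ holds for every subspace
$U\ni\id$ whose critical pairs all have a central kernel projection. We
use induction on the number of blocks. Let
$\rho\in\overline\cE\setminus\cE$, and take $X_n$, the limit $H$ and its
kernel projection $p$ as in (\ref{eq:limit}). The fiber of $\rho$ lies in
$\cS_p$. If $H$ belongs to no critical pair, this fiber is a singleton.
Otherwise $p$ is central, so $\kappa(X_n)=pX_n$ and
$\rho\in\overline{\cE^p}$. A critical pair $(pX,Z)$ of $pU$ in the
algebra $p\cA$ gives, for large $c$, a critical pair $(X+cH,Z)$ of $U$
with the same kernel projection. By induction $\rho$ maximizes the
entropy in its fiber.

Now let $U\in\cD$. Then $k\geq2$ by (F3), and there is a critical pair
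$(H,Z)$ whose projection $p$ has a partial block $h$. Since
$\overline\cN$ is closed, we are free to move $U$ slightly.

Let $\dim J_p\leq k$. Perturb $Z$ among the traceless elements of $J_p$
until it has support $p$, and move $U$ along. After a change of sign $Z$
has a negative eigenvalue in block $h$. Lemma~\ref{lem:perturb} applies
with $q=p$.

Let $\dim J_p>k$. Keeping $\id$ and $H$, move $U$ such that
$X\mapsto pXp$ has kernel $\bR H$ on $U$. Then $F:=\pi(\cS_p)$ has
dimension $k-1\geq1$. There are two cases.

Suppose all pure states of $\cS_p$ in block $h$ project into $\ri F$.
Then $p$ meets another block $l$. For such a pure state $\rho$ choose
$\sigma$ of support $p$ in the same fiber. By interlacing, the non-zero
traceless matrix $\sigma-\rho\in U^\perp$ has support $p$ and
$\nu=\ve_h$. Lemma~\ref{lem:perturb} applies to $(H,\sigma-\rho)$ with
$q$ of type $\ve_h+\ve_l$.

Otherwise a non-zero $x\succeq0$ in $pUp$ annihilates a unit vector
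$w=pw$ of block $h$. Choose such an $x$ with maximal kernel projection
$q\preceq p$ in $p\cA p$. By maximality, $x$ spans
$\{\tilde x\in pUp\mid\tilde xq=0\}$. Write $x=pXp$ with $X\in U$, and
extend $\id,H,X$ to a basis of $U$. Take $v\neq0$ in block $h$ with
$pv=0$. Adding a small multiple of $vw^*+wv^*$ to $X$, we achieve
$Xq\neq0$ without changing $pUp$. Now $\cS_q$ is the set of states over a
face of $F$, hence over a face of $\bM$. Every element of $U_q$ lies in
$\bR X+\bR H$, so $U_q=\bR H$. As $q\neq p$, this face is not exposed.
\end{proof}

We close with three observations about $\cA=\Mat(n,\bC)$. They show that
births occur there, and that the closures in Theorems~\ref{thm:main}
and~\ref{thm:converse} cannot be traded for an equality $\cB=\cD$.

\begin{Rem}\label{rem:sharp}
If all exposed projections of $U$ have rank at most one, then the same
holds near $U$, and every boundary point of $\bM$ is exposed. So
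$U\in\inn(\bG\setminus\cN)$.
\begin{enumerate}[a)]
\item The birth set is non-empty for $4\leq k\leq2n-2$. Indeed, fix a
unit vector $v$. Every non-zero matrix $vw^*+wv^*$ with $w\perp v$ has a
simple least eigenvalue, so $\inn(\bG\setminus\cN)\neq\emptyset$.
Lemma~\ref{lem:perturb}, with $q=p$ of rank two, gives
$\inn\cN\neq\emptyset$. Finally, $\bG$ is connected.
\item The inclusion $\cB\subset\cD$ fails for $n\geq5$ and $k=n-1$. Let
$U$ be the space of real diagonal matrices, so $U\notin\cD$ by (F3).
Lemma~\ref{lem:perturb}, with $H=0_2\oplus\id_{n-2}$,
$Z=\sigma_1\oplus0_{n-2}$ and $q=p$, gives $U\in\overline{\inn\cN}$.
Let $E$ have zeros on the diagonal and ones elsewhere. For small $\eps>0$
put $g:=\id-\eps nE$ and
\[
U_\eps:=g^{-1/2}\{X-\eps\tr(X)E\mid X\in U\}\,g^{-1/2}\in\bG .
\]
A non-zero matrix $X-\eps\tr(X)E\succeq0$ has negative off-diagonal
entries. By the Perron--Frobenius theorem its kernel has dimension at
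most one. So $U_\eps\in\inn(\bG\setminus\cN)$, and $U\in\cB$.
\item The inclusion $\cD\subset\cB$ fails for $n\geq3$ and $k=5$. In the
proof of Corollary~\ref{cor:full} we can choose the plane $T$ such that
$Q$ is indefinite. Nearby triples give points of $\cW^\circ$ in case~3 of
Theorem~\ref{thm:closure}. There, by Lemma~\ref{lem:cross}~b), neither
side of the wall is neighborly.
\end{enumerate}
\end{Rem}

\end{document}
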